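\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{{\EuScript{T}}}
\newcommand{\V}{{\EuScript{V}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\dd}{{\rm d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of the estimate for small G\'al sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary: 11N37.
Secondary: 11N25.\\
Key words and phrases. GCD sums, multiplicative energy, Schur's test, cycle lemma.}}

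\begin{abstract}
Several questions on character sums lead to minimizing a G\'al sum over
non-negative weights on $[1,N]$ with given total mass. La Bret\`eche, Munsch and
Tenenbaum located the order of the normalized minimum between $(\log N)^\eta$ and
$(\log N)^\eta(\log\log N)^3$, where $\eta\approx0.16656$. We give a short proof
of their theorem, which also lowers the exponent $3$ to $3/2$. The lower bound
takes two applications of the Cauchy--Schwarz inequality. For the upper bound, the
weight is the reciprocal of an explicit divisor sum, and its mass is estimated by
a cyclic symmetry.
\end{abstract}

\section{Introduction and statement of the result}

\subsection{G\'al sums}

Let $(m,n)$ be the greatest common divisor of $m$ and $n$. Quadratic forms with
kernel $(m,n)^{2\alpha}/(mn)^\alpha$ are named after G\'al \cite{Gal}. For
$\alpha=\frac12$, their large values produce large values of the Riemann zeta
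function---see \cite{BS,BT}. Their small values were studied by Munsch \cite{Mu},
by La Bret\`eche and Munsch \cite{BM}, and by La Bret\`eche, Munsch and Tenenbaum
\cite{BMT}, in connection with Burgess' inequality and the non-vanishing of theta
functions.

In the notation of \cite{BMT}, attach to a vector $\bfc=(c_n)_{1\le n\le N}$ of
non-negative real numbers the two forms
$$\V(\bfc;N):=\sum_{m,n\le N}\frac{(m,n)}{m+n}c_mc_n,\qquad
\T(\bfc;N):=\sum_{m,n\le N}\frac{(m,n)}{\sqrt{mn}}c_mc_n,$$
and let $\V_N$ and $\T_N$ be the infima of $N\V(\bfc;N)$ and $N\T(\bfc;N)$ under
the constraint $\norm\bfc_1:=\sum_n c_n=1$. For $0<u\le1$, let $y(u)$ be the
positive root of $y(1+y)=u$, and write
$$f(u):=2u\log\{1+y(u)\}-y(u)^2,\qquad Q(u):=u\log u-u+1.$$
These two functions agree at a single point $\beta\approx0.48155$, where their
common value is $\eta\approx0.16656$. We abbreviate $\log\log$ to $\log_2$.

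\begin{theorem}\label{main}
Uniformly for $N\ge3$,
$$(\log N)^\eta\ll\V_N\le\tfrac12\T_N\ll(\log N)^\eta(\log_2N)^{3/2}.$$
\end{theorem}

With $(\log_2N)^3$ on the right, this is the main result of \cite{BMT}
(Theorem 1.1 there). That result had sharpened the estimate
$(\log N)^{\eta+o(1)}$ obtained for both quantities in \cite{BM}.

\subsection{The method and earlier work}

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. In \cite{BMT},
the weight chosen for the upper bound is the indicator of the integers which
satisfy $\Omega(n)=\lfloor\beta\log_2N\rfloor$ and have, for every $t$, at most
$\beta\log_23t+O(1)$ prime factors up to $t$. Counting these integers requires
Ford's theorem on generalized Smirnov statistics \cite{Fo07} and the
Sathe--Selberg formula. The form is then diagonalized and estimated over two
ranges, with two auxiliary parameters.

We use instead, with $y:=y(\beta)$, the weight
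\begin{equation}\label{weight}
c_n:=\begin{cases}1/R(n)&\text{if }N/2<n\le N,\\ 0&\text{otherwise,}\end{cases}
\qquad R(n):=\sum_{b\mid n}\frac{(\log 2b)^{y-1}}{y^{\Omega(b)}}.
\end{equation}
Up to a constant, $R(n)$ majorizes a weighted sum of the $n$-th row of the matrix
of $\T$, so that $\T(\bfc;N)\ll\norm\bfc_1$ follows in a few lines. No condition
on prime factors has to be imposed. What remains is to bound $\norm\bfc_1$ from
below, and this reduces to an integral which can be evaluated exactly by symmetry.

The individual devices are known. The row estimate is Schur's test, and taking
reciprocals of row sums is the idea behind the Caro--Wei bound for independent
sets in graphs \cite{AS}. The symmetry argument is a continuous form of the one
used by Ford for the multiplication table problem \cite[\S2, Lemma 2.4]{Fo08};
see \cite{CHY} for its probabilistic counterpart. Passing from sums over primes to
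an integral over a simplex is also a theme of \cite{Fo07,Fo08}, where the primes
are grouped in blocks. Here each prime is given an interval of its own, which
spares us the error terms.

The lower bound is proved in \cite{BMT} through a Fourier representation of
$1/(m+n)$. We keep from that paper the splitting at $\beta\log_2N$ prime factors,
but return to the comparison of $\V$ with a multiplicative energy, which is due to
\cite{Mu,BM}. In \cite[\S2]{BM} this energy is tested against level sets of
$\Omega$, at the cost of a factor $(\log N)^{o(1)}$. Testing it against
$(1+y)^{\Omega}$ is shorter and avoids this loss.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminary results}

Besides Stirling's formula, we need only the estimates of Chebyshev and Mertens,
valid for $x\ge2$,
\begin{equation}\label{primes}
\begin{gathered}
\sum_{x/2<p\le x}\log p\gg x,\\
\sum_{p\le x}\frac{\log p}{p-1}=\log x+O(1),\qquad
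\sum_{p\le x}\frac1p=\log_2x+O(1),
\end{gathered}
\end{equation}
and, for fixed $z\in\,]0,2[$, the classical order of magnitude
\begin{equation}\label{mean}
\sum_{n\le x}z^{\Omega(n)}\asymp x(\log2x)^{z-1}\qquad(x\ge1).
\end{equation}
See \cite[chapters I.1 and II.6]{Te}. The letters $p$ and $q$ always denote primes.

On substituting $u=t(1+t)$ with $t=y(u)$, we find
$$f(u)-Q(u)=t(1+t)\log(1+1/t)+t-1.$$
The right-hand side increases with $t$, tends to $-1$ as $t\to0$, and is positive
at $t=\frac25$. Thus $\beta$ is well defined and $y=y(\beta)<\frac25$, so that
$\beta<1$ and $(1+y)^2<2$. Moreover, the equation defining $\beta$ reads
\begin{equation}\label{rho}
\beta\log\varrho=1-y,\qquad\text{where }\varrho:=1+1/y.
\end{equation}

Every divisor of $mp$ has the form $b$ or $bp$ with $b\mid m$. Hence the function
$R$ of \eqref{weight} satisfies
\begin{equation}\label{mono}
1\le R(m)\le R(mp)\le\varrho R(m).
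\end{equation}
Next, let $p_1,\dots,p_h$ be primes, not necessarily distinct. A divisor $b>1$ of
their product can be written as $p_j\prod_{i\in J}p_i$ with
$J\subset\{1,\dots,j-1\}$, and then $\log2b\ge\log p_j$. As
$\sum_Jy^{-|J|}=\varrho^{j-1}$, we get
\begin{equation}\label{majR}
R(p_1\cdots p_h)\ll1+\sum_{1\le j\le h}\varrho^j(\log p_j)^{y-1},
\end{equation}
with an absolute implied constant.

\subsection{A lemma on the mean value of $1/R$}

Let $P^+(m)$ be the largest prime factor of $m$, with $P^+(1):=1$.

\begin{lemma}\label{lem}
For sufficiently large $x$,
$$S(x):=\sum_{P^+(m)\le x}\frac1{mR(m)}\gg
\frac{(\log x)^{1-\eta}}{(\log_2x)^{3/2}}.$$
\end{lemma}

\begin{proof}
Cut $[0,\infty[$ into consecutive half-open intervals $I_2,I_3,I_5,\dots$, one for
each prime, $I_p$ having length $\beta/p$. If $u\in I_p$, then
$u\le\beta\sum_{q\le p}1/q=\beta\log_2p+O(1)$, and so, by \eqref{rho},
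\begin{equation}\label{pu}
(\log p)^{y-1}=\varrho^{-\beta\log_2p}\ll\varrho^{-u}.
\end{equation}
Put $k:=\lfloor\beta\sum_{p\le x}1/p\rfloor=\beta\log_2x+O(1)$, so that $k\ge2$
for large $x$, and consider the simplex
$$\Delta:=\{\bfu\in\R^{k-1}:0<u_1<\dots<u_{k-1}<k\},$$
whose volume is $k^{k-1}/(k-1)!$. For $\bfu\in\Delta$, define primes $p_j\le x$ by
$u_j\in I_{p_j}$, and set $m(\bfu):=p_1\cdots p_{k-1}$. With $u_0:=0$, it follows
from \eqref{majR} and \eqref{pu} that
$$R(m(\bfu))\ll Z(\bfu):=\sum_{0\le j<k}\varrho^{j-u_j}.$$
The $p_j$ are non-decreasing, so they are determined by their product. The points
$\bfu$ at which $m(\bfu)$ takes a given value $m$ therefore lie in a single box
$I_{p_1}\times\dots\times I_{p_{k-1}}$, of volume $\beta^{k-1}/m$. Consequently
\begin{equation}\label{SZ}
\beta^{k-1}S(x)\ge\int_\Delta\frac{\dd\bfu}{R(m(\bfu))}
\gg\int_\Delta\frac{\dd\bfu}{Z(\bfu)}.
\end{equation}

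To compute the last integral, extend the sequence $(u_j)$ by $u_{j+k}:=u_j+k$, so
that $j-u_j$ has period $k$. The map
$\tau:\bfu\mapsto(u_{j+1}-u_1)_{1\le j<k}$ permutes the $k$ gaps $u_{j+1}-u_j$
cyclically. It is affine, sends $\Delta$ to itself, and its $k$-th iterate is the
identity; hence it preserves volume. Furthermore
$$Z(\tau^i\bfu)=\sum_{0\le j<k}\varrho^{j-u_{i+j}+u_i}=\varrho^{u_i-i}Z(\bfu),
\qquad\text{whence}\qquad\sum_{0\le i<k}\frac1{Z(\tau^i\bfu)}=1.$$
Integrating this identity over $\Delta$, we obtain
$$\int_\Delta\frac{\dd\bfu}{Z(\bfu)}=\frac{\operatorname{vol}\Delta}{k}
=\frac{k^{k-1}}{k!}\asymp\frac{{\rm e}^k}{k^{3/2}}.$$
By \eqref{SZ}, $S(x)\gg({\rm e}/\beta)^kk^{-3/2}$. This is the stated bound, since
$\beta\log({\rm e}/\beta)=1-Q(\beta)=1-\eta$.
\end{proof}

\subsection{Completion of the proof}

The middle inequality of the theorem comes from $m+n\ge2\sqrt{mn}$. The diagonal
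terms give $\V(\bfc;N)\ge\frac12\sum_nc_n^2$, so $\V_N\ge\frac12$, and a point mass
gives $\T_N\le N$. We may thus suppose $N$ large. Write $L:=\log N$.

\medskip\noindent\emph{The lower bound.}
Let $\bfc$ be non-negative with $\norm\bfc_1=1$. Denote by $\sigma$ the sum of the
$c_n$ over those $n$ with $\Omega(n)\le\beta\log L$. By the Cauchy--Schwarz
inequality and \eqref{mean},
\begin{equation}\label{few}
\sigma^2\le\sum_{n\le N}c_n^2\sum_{n\le N}\beta^{\Omega(n)-\beta\log L}
\ll N\V(\bfc;N)L^{-Q(\beta)}.
\end{equation}

To treat the remaining mass, let $r(h)$ be the sum of $c_n$ over all factorizations
$h=an$ with $a,n\le N$. Given $m$ and $n$, the equation $am=bn$ has
$\lfloor N(m,n)/\max(m,n)\rfloor$ solutions in positive integers $a,b\le N$. Hence
$$\sum_{h\le N^2}r(h)^2\le2N\V(\bfc;N).$$
With $w:=1+y$, we infer from \eqref{mean} that
$$\sum_{h\le N^2}r(h)w^{\Omega(h)}
=\sum_{a\le N}w^{\Omega(a)}\sum_{n\le N}c_nw^{\Omega(n)}
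\gg(1-\sigma)NL^{y+\beta\log w}.$$
On the other hand, since $w^2<2$, the square of the left-hand side is at most
$$\sum_{h\le N^2}r(h)^2\sum_{h\le N^2}w^{2\Omega(h)}\ll N^3\V(\bfc;N)L^{2y+y^2}.$$
As $2\beta\log w-y^2=f(\beta)$, comparing the two estimates yields
\begin{equation}\label{many}
(1-\sigma)^2\ll N\V(\bfc;N)L^{-f(\beta)}.
\end{equation}
Adding \eqref{few} and \eqref{many} gives $N\V(\bfc;N)\gg L^\eta$, as required.

\medskip\noindent\emph{The upper bound.}
Now let $\bfc$ be given by \eqref{weight}. From the inequality
$2c_mc_n\le c_n^2y^{\Omega(m)-\Omega(n)}+c_m^2y^{\Omega(n)-\Omega(m)}$, we get
$$\T(\bfc;N)\le\sum_{N/2<n\le N}c_n^2
\sum_{N/2<m\le N}\frac{(m,n)}{\sqrt{mn}}\,y^{\Omega(m)-\Omega(n)}.$$
Write $m/n=a/b$ in lowest terms. Then $b\mid n$, $b/2<a<2b$, and
$(m,n)/\sqrt{mn}=1/\sqrt{ab}\le2/b$. By \eqref{mean}, the inner sum is therefore
at most
$$\sum_{b\mid n}\frac2{b\,y^{\Omega(b)}}\sum_{a\le2b}y^{\Omega(a)}
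\ll R(n)=\frac1{c_n}.$$
Thus $\T(\bfc;N)\ll\norm\bfc_1$ and, after normalizing $\bfc$,
\begin{equation}\label{TN}
\T_N\ll N/\norm\bfc_1.
\end{equation}

It remains to compare $\norm\bfc_1$ with $S(x)$ for $x:=\sqrt N$. For this we use
twice the classical device of expanding $\log n=\sum_{p^\nu\mid n,\,\nu\ge1}\log p$.
First, keeping only $\nu=1$, we deduce from \eqref{mono} and \eqref{primes} that
\begin{equation}\label{mass}
L\norm\bfc_1\ge\sum_{m\le N/2}\ \sum_{N/(2m)<p\le N/m}\frac{\log p}{R(mp)}
\gg N\sum_{m\le N/2}\frac1{mR(m)}.
\end{equation}
Second, the series $S(x)$ converges because $R\ge1$, and the same two formulae give
$$\sum_{P^+(m)\le x}\frac{\log m}{mR(m)}
=\sum_{\substack{p\le x\\ \nu\ge1}}\frac{\log p}{p^\nu}
\sum_{P^+(d)\le x}\frac1{dR(dp^\nu)}
\le\big\{\tfrac12L+O(1)\big\}S(x).$$
For large $N$, the integers $m>N/2$ hence contribute at most $\frac23S(x)$ to
$S(x)$, and the last sum in \eqref{mass} is at least $\frac13S(x)$.
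Lemma \ref{lem} now yields
$$\norm\bfc_1\gg\frac{NS(\sqrt N)}{L}\gg\frac N{(\log N)^\eta(\log_2N)^{3/2}}.$$
Together with \eqref{TN}, this proves Theorem \ref{main}.\qed

\section{Concluding remarks}

(i) The weights in \cite{BMT} are indicators of sets, and our upper bound can be
reached by indicators too. Form a random set $B$ by retaining each $n$
independently with the probability $c_n\le1$ given by \eqref{weight}. The
expectation of $\T({\bf 1}_B;N)$ is at most
$\T(\bfc;N)+\norm\bfc_1\ll\norm\bfc_1$, while that of $|B|^2$ is at least
$\norm\bfc_1^2$. Some non-empty $B$ therefore satisfies
$$N\T({\bf 1}_B;N)/|B|^2\ll N/\norm\bfc_1\ll(\log N)^\eta(\log_2N)^{3/2}.$$

(ii) One step in the arXiv version of \cite{BMT} appears to need adjustment. The
sum called $S_2$ in \S2.2 there is stated to be $\ll(\log N)^{-\eta}$. With the
parameters selected, however, its terms with $N/2<d\le N$ already contribute
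$\asymp(\log N)^{\beta^2-1-2\beta\log\beta}$, and this exponent is about $-0.064$.
The proof above does not involve that sum, and it confirms the theorem as stated
in \cite{BMT}.

\end{document}
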